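\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cF}{\mathcal F}

\title{The Tur\'an number of the three-dimensional grid via row flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Yang used star flips to show that the Cartesian product of two nontrivial trees has Tur\'an number $\Theta(n^{3/2})$. We take the method to three factors and prove that $\ex(n,T\Box P\Box P)\le n^{5/3+o(1)}$ for every tree $T$ and every path $P$. Up to the $o(1)$ term, this confirms the three-dimensional case of the grid conjecture of Brada\v{c}, Janzer, Sudakov and Tomon, and $5/3$ is the best exponent valid for all such products. We also prove that $\ex(n,T\Box P)\le 6|V(T)|^{1/2}n^{3/2}$ for large $n$, which is sharp up to an absolute constant when $P$ is long. In particular, the $t\times t$ grid has Tur\'an number $\Theta(t^{1/2}n^{3/2})$, which answers a question of the same four authors. The first proof resamples whole rows of a random grid. The second uses a dimension count to construct a family of paths in which every inner vertex can be flipped.
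\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph that has no copy of $F$. Its asymptotic behaviour is known whenever $F$ is not bipartite. For bipartite $F$, the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives $\ex(n,F)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$, but the right exponent has been found only in special cases.

Call a graph \emph{$r$-degenerate} if every nonempty subgraph has a vertex of degree at most $r$. Erd\H{o}s~\cite{Erdos} conjectured that $\ex(n,H)=O_H(n^{2-1/r})$ for all bipartite $r$-degenerate $H$. F\"uredi~\cite{Furedi} and Alon, Krivelevich and Sudakov~\cite{AKS} proved this when the degrees in one colour class are at most $r$, and further families were treated in~\cite{GJN,JL}. A counterexample was announced by OpenAI in 2026 (see the note in~\cite{WY}), so the problem is now to decide which degenerate graphs satisfy the bound.

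Products of trees are a basic test case. The \emph{Cartesian product} $F\Box G$ has vertex set $V(F)\times V(G)$, and two pairs are adjacent when they agree in one coordinate and are adjacent in the other. Let $P_t$ be the path on $t$ vertices. Brada\v{c}, Janzer, Sudakov and Tomon~\cite{BJST} proved that $\ex(n,T\Box P_t)=O_{T,t}(n^{3/2})$ for every tree $T$. Wang and Yang~\cite{WY} extended this to any two trees. They obtained the bound $O_H(n^{2-1/r})$ for all \emph{$r$-star-flip graphs} $H$, which are grown from a tree by duplicating centres of certain stars with at most $r$ leaves. For more factors, the main problem is the following.

\begin{conj}[Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST}]\label{conj}
For all $d$ and $t$, the $d$-dimensional grid $P_t\Box\cdots\Box P_t$ has Tur\'an number $O_{d,t}(n^{2-1/d})$.
\end{conj}

The star-flip construction of the planar grid does not carry over to $d=3$: the three earlier neighbours of a vertex have no other common neighbour, so there is no centre to duplicate. The maximum degree is six, so F\"uredi's theorem gives $O(n^{11/6})$, and we know of no smaller exponent that was proved for all $t$. Our main result reaches the conjectured exponent, and allows one factor to be an arbitrary tree.

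\begin{theorem}\label{thm:main}
For every fixed tree $T$ and every fixed $t\ge2$,
\[
\ex(n,T\Box P_t\Box P_t)\le n^{5/3+o(1)}.
\]
\end{theorem}

As noted in~\cite{BJST}, random graphs give $\ex(n,P_t\Box P_t\Box P_t)=\Omega_t(n^{2-(t^3-2)/(3t^3-3t^2-1)})$. This exponent tends to $5/3$, so the constant $5/3$ in Theorem~\ref{thm:main} cannot be lowered. The theorem falls short of Conjecture~\ref{conj} in two ways: we do not remove the factor $n^{o(1)}$, and we do not treat $d\ge4$.

In two dimensions the remaining question concerns the leading constant. Brada\v{c} et al.\ showed that the constant for $P_t\Box P_t$ is $\Omega(t^{1/2})$ and asked for its true order. The best upper bound was $5t^{3/2}$, due to Gao, Janzer, Liu and Xu~\cite{GJLX}, who repeated the question. For $T\Box P_t$, Wang and Yang obtain the constant $O(t|V(T)|)$. Sharp constants for products of two stars were recently found by Sun and Yuan~\cite{SY}. We show that the constant for $T\Box P_t$ can be bounded independently of $t$.

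\begin{theorem}\label{thm:const}
Let $T$ be a tree on $k\ge2$ vertices and let $t\ge2$. For all sufficiently large $n$,
\[
\ex(n,T\Box P_t)\le 6k^{1/2}n^{3/2}.
\]
If $t>k(2k)^k$, or if $T$ is a path and $t\ge k$, then $\ex(n,T\Box P_t)\ge(\frac12-o(1))(k-1)^{1/2}n^{3/2}$.
\end{theorem}

\begin{corollary}
For $t\ge2$ and $n\ge n_0(t)$, we have $\ex(n,P_t\Box P_t)=\Theta(t^{1/2}n^{3/2})$, with absolute implied constants.
\end{corollary}

To prove Theorem~\ref{thm:main}, we take a random homomorphism from a planar grid to the host graph and resample whole rows. Conditional resampling is the method of~\cite{WY}, and paths were used as the vertices of an auxiliary graph in~\cite{KLL,BJST}. The difficulty is that a resampled row must change in \emph{every} position. A Ramsey-type argument shows that if this fails, then it fails at every second position of a long stretch. Counting then shows that a vertex is often far from determined by its four neighbours. In that case we build a different random grid, with one colour class inside the neighbourhood of a single vertex, whose rows can be resampled.

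Section~\ref{sec:embedding} sets up the row-flip embedding, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:const} proves Theorem~\ref{thm:const}.

\section{The row-flip random embedding}\label{sec:embedding}

Fix a tree $T$ on $k$ vertices and an integer $t\ge2$. Put $H=T\Box P_t\Box P_t$ and $M=k+t$. We regard $\mathbb Z^2$ as a graph in the usual way and call its vertices \emph{sites}. The site $(i,z)$ lies in \emph{row} $i$ and \emph{column} $z$. Let $B=\{0,\dots,M\}\times\{0,\dots,t-1\}$.

\subsection{Flipping rows}

For a map $\Psi$ on $B$, let $\Psi_{-i}$ be its restriction to the rows other than $i$.

\begin{lemma}\label{lem:embed}
Let $\Psi:B\to G$ be a random homomorphism, let $A$ be an event, and let $0<\varepsilon<\Pr(A)/(kt^2)^2$. Suppose that the following hold for all $0<i<M$.
\begin{enumerate}
\item[(i)] $\Pr(A\text{ holds and $\Psi$ is not injective on row }i)\le\varepsilon$.
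\item[(ii)] $\Pr(A\text{ holds and }\Psi(i,z)=f(\Psi_{-i}))\le\varepsilon$ for every column $z$ and every function $f$.
\end{enumerate}
Then $G$ contains a copy of $H$.
\end{lemma}

\begin{proof}
After conditioning on $A$, we may assume that $A$ always holds and $\varepsilon<(kt^2)^{-2}$. To \emph{flip row $i$} is to resample it from its conditional distribution given the other rows. This preserves the distribution of $\Psi$.

Root $T$ and process its vertices so that parents precede children. For a vertex $\tau$ of depth $p$, start with the homomorphism $\Psi^\sigma$ of its parent $\sigma$, or with $\Psi$ if $\tau$ is the root. Flip the rows $p+t,p+t-1,\dots,p+1$ in this order, using fresh randomness, and call the result $\Psi^\tau$. Define
\[
\phi(\tau,j,z)=\Psi^\tau(p+j,z)\qquad(1\le j\le t,\ 0\le z<t).
\]
When row $p+j$ is flipped, row $p+j-1$ is still that of $\Psi^\sigma$. Hence $\phi(\tau,j,z)$ is adjacent to $\phi(\sigma,j,z)$. The other edges of $H$ are preserved because $\Psi^\tau$ is a homomorphism.

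Each of the $kt$ rows of $\phi$ is created by one flip, and it fails to be injective with probability at most $\varepsilon$. A given entry of that row equals a given earlier entry of $\phi$ with probability at most
\[
\E\max_v\Pr(\Psi(i,z)=v\mid\Psi_{-i})\le\varepsilon,
\]
by (ii). The union bound shows that $\phi$ is injective with positive probability.
\end{proof}

\subsection{The random grid}

From now on $G$ is a $D$-regular graph on $N$ vertices, and $d(u,v)=|N_G(u)\cap N_G(v)|$. A \emph{random walk} is a uniformly random walk of a given length. To \emph{flip} an inner entry of a walk is to replace it by a uniform common neighbour of the two adjacent entries. This resamples the entry from its conditional distribution, as in~\cite{WY}.

Consider a rectangle in $\mathbb Z^2$ with side lengths $a$ and $b$. A lattice path is \emph{monotone} if all its steps are $(1,0)$ or $(0,1)$. Map a monotone path between opposite corners to a random walk. Then fill the region on each side of it by pushing the path across one unit square at a time, each push being a flip. The resulting homomorphism $\Phi$ takes the value $\phi$ with probability
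\begin{equation}\label{eq:grid}
\frac1{ND^{a+b}}\prod\frac1{d(\phi(i,z),\phi(i+1,z+1))},
\end{equation}
where the product is over all unit squares. This does not depend on the path or on the order of the pushes. By routing the path through a subrectangle and filling that subrectangle first, we see that these distributions are consistent. They therefore define a translation-invariant random homomorphism $\Phi:\mathbb Z^2\to G$.

Every monotone path is mapped to a random walk. By the product form of \eqref{eq:grid}, the rows of any rectangle form a Markov chain, and so do its columns.

We also need the distribution around one site. Put
\begin{equation}\label{eq:star}
y=\Phi(0,0),\qquad P=(\Phi(-1,0),\Phi(0,-1)),\qquad Q=(\Phi(1,0),\Phi(0,1)).
\end{equation}
Routing the path through the origin shows that, given $y$, the pairs $P$ and $Q$ are independent and have the same distribution $\pi_y$. To sample $(x,x')$ from $\pi_y$, walk two random steps from $y$ to a vertex $\bar y$, and choose $x,x'$ independently and uniformly from $N_G(y)\cap N_G(\bar y)$. Thus $\pi_y$ is symmetric, and both its marginals are uniform on $N_G(y)$.

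\subsection{Monochromatic runs}

The next lemma adapts to Markov chains a theorem of Alon and Feldheim~\cite{AF} on independent sequences. The induction is Linial's reduction of the window length~\cite{Linial}.

\begin{lemma}\label{lem:runs}
Let $\gamma:\mathbb N\to(0,1]$, and let $(C_j)$ be a stationary Markov chain on a finite set. Suppose that $\Pr(\psi(C_0)=\psi(C_2))\ge\gamma(q)$ for every $q$ and every $q$-colouring $\psi$ of the states. Let $\chi$ be an $r$-colouring of the $\ell$-tuples of states, and put $\chi_j=\chi(C_{2j},\dots,C_{2j+\ell-1})$. Then $\Pr(\chi_0=\dots=\chi_R)$ is at least a positive constant depending only on $\gamma,\ell,r$ and $R$.
\end{lemma}

\begin{proof}
We first treat $R=1$, by induction on $\ell$. The case $\ell=1$ is the hypothesis. For $\ell\ge2$, let $c$ be the constant for $(\ell-1)$-tuples and $2^r$ colours, and put $\beta=c/(2r)$. For an $(\ell-1)$-tuple, let $\chi'$ be the set of colours that appear with conditional probability at least $\beta$ when the tuple is extended by one step of the chain. With probability at least $c$,
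\[
\chi'(C_0,\dots,C_{\ell-2})=\chi'(C_2,\dots,C_\ell).
\]
Also $\chi_0\notin\chi'(C_0,\dots,C_{\ell-2})$ with probability at most $r\beta=c/2$. So $\chi_0\in\chi'(C_2,\dots,C_\ell)$ with probability at least $c/2$. Exposing $C_{\ell+1}$ gives $\Pr(\chi_1=\chi_0)\ge c\beta/2$.

For general $R$, let $\rho_j$ be the largest $\rho\le R$ with $\chi_j=\dots=\chi_{j+\rho}$. Apply the case $R=1$ to the colouring $(\chi_j,\rho_j)$ of $(\ell+2R)$-tuples. If $\chi_0=\chi_1$, then $\rho_0=\min\{R,\rho_1+1\}$, so $\rho_0=\rho_1$ forces $\rho_0=R$.
\end{proof}

\begin{lemma}\label{lem:columns}
The columns $C_z=(\Phi(0,z),\dots,\Phi(M,z))$ satisfy the hypothesis of Lemma~\ref{lem:runs}, with $\gamma$ depending only on $M$.
\end{lemma}

\begin{proof}
In a random walk $\xi$, the entries $\xi_0$ and $\xi_2$ are independent and identically distributed given $\xi_1$. So the walk satisfies the hypothesis with $\gamma(q)=1/q$. Let $\psi$ be a $q$-colouring of columns. By Lemma~\ref{lem:runs}, there is a colour $a$ such that the set $\mathcal A$ of walks with
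\[
\psi(\xi_0,\dots,\xi_M)=\psi(\xi_2,\dots,\xi_{M+2})=a
\]
has probability bounded below in terms of $q$ and $M$.

Generate $\Phi$ from the path $(0,0),\dots,(M,0),(M,1),(M,2)$. The first $M+1$ entries of the initial walk form $C_0$. After $2M$ flips, the last $M+1$ entries form $C_2$. It therefore suffices to show that the walk stays in $\mathcal A$ throughout, with probability bounded below.

Suppose that it has done so up to some flip with probability $p$. Let $g$ be the conditional probability of $\mathcal A$ given the entries that this flip leaves alone. The probability that the current walk is in $\mathcal A$ and $g<p/2$ is at most $p/2$. Hence the walk stays in $\mathcal A$ for one more flip with probability at least $p^2/4$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Suppose that Theorem~\ref{thm:main} fails for $H$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there is then a finite $\alpha>3$ with
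\[
\limsup_{n\to\infty}\frac{\log\ex(n,H)}{\log n}=2-\frac1\alpha.
\]
Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} proved that, for an absolute constant $C$ and all $D\le n/2$, every $n$-vertex graph with average degree at least $CD\log(n/D)$ has a $D$-regular subgraph. Apply this to extremal graphs along which the limit superior is attained. We obtain a sequence of $H$-free $D$-regular graphs $G$ on $N\to\infty$ vertices with $D\ge N^{1-1/\alpha-o(1)}$. The definition of $\alpha$ gives a matching upper bound on $D$. So, with $\Lambda=N/D$,
\[
N=\Lambda^{\alpha+o(1)},\qquad D=\Lambda^{\alpha-1+o(1)}.
\]
All limits below are along this sequence or a subsequence of it. Our aim is to find a copy of $H$ in some $G$.

\subsection{Pointwise information}

For discrete random variables $X,Y,Z$, let $p(X\mid Z)$ be the conditional probability of the observed value of $X$ given that of $Z$. Define the random variables
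\[
h(X\mid Z)=-\log_\Lambda p(X\mid Z),\qquad I(X;Y\mid Z)=h(X\mid Z)-h(X\mid Y,Z).
\]
Then $I$ is symmetric in $X$ and $Y$, obeys the chain rule, and vanishes when $X$ and $Y$ are independent given $Z$. Write $U\lesssim V$ if $\Pr(U>V+\eta)\to0$ for every fixed $\eta>0$. We use four facts.
\begin{enumerate}
\item[(I1)] $I(X;Y\mid Z)\gtrsim0$.
\item[(I2)] If $X,Y$ are independent given $Z$, then $I(X;W\mid Y,Z)\gtrsim I(X;W\mid Z)$.
\item[(I3)] If $X,Y$ are independent given $(W,Z)$, then $I(X;W\mid Y,Z)\lesssim I(X;W\mid Z)$.
\item[(I4)] Given $Z$, at most $\Lambda^c$ values of $X$ have $h(X\mid Z)<c$. For every function $f$, we have $\Pr(X=f(Z)\text{ and }h(X\mid Z)\ge c)\le\Lambda^{-c}$.
\end{enumerate}
Indeed, (I1) follows from Markov's inequality, as $\E\Lambda^{-I(X;Y\mid Z)}\le1$. Facts (I2) and (I3) follow from (I1) and the identity
\[
I(X;W\mid Y,Z)+I(X;Y\mid Z)=I(X;W\mid Z)+I(X;Y\mid W,Z),
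\]
and (I4) is immediate.

There are $ND^2$ walks of length two, and at most $\lambda N^2$ of them have ends with codegree at most $\lambda$. So the ends $u,w$ of a random walk of length two satisfy
\begin{equation}\label{eq:codeg}
\log_\Lambda d(u,w)\gtrsim\alpha-2.
\end{equation}

The next lemma says that conditioning cannot expose a part of $G$ that is denser than the definition of $\alpha$ allows.

\begin{lemma}\label{lem:dense}
Let $x,y$ be random vertices of $G$ that are always adjacent, and let $Z$ be any discrete random variable. Then
\[
I(x;y\mid Z)\gtrsim\frac1\alpha\min\{h(x\mid Z),h(y\mid Z)\}.
\]
\end{lemma}

\begin{proof}
Fix $0<\eta<1/\alpha$, and choose $C$ with $\ex(n,H)\le Cn^{2-1/\alpha+\eta}$ for all $n$. Condition on $Z$. Let $p$ be the distribution of $(x,y)$, with marginals $p_1$ and $p_2$. For a power of two $m$ with $1\le m\le N^2$, let $E_m$ be the set of adjacent ordered pairs $(u,v)$ with $p_1(u),p_2(v)\le1/m$.

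Put each vertex $u$ into a set $S$ independently with probability $\min\{1,m(p_1(u)+p_2(u))\}$. Then $\E|S|^2\le6m^2$. Since $G[S]$ is $H$-free, Jensen's inequality gives
\[
m^2\sum_{(u,v)\in E_m}p_1(u)p_2(v)\le2\,\E\,e(G[S])\le12Cm^{2-1/\alpha+\eta}.
\]
Hence the pairs in $E_m$ with $p(u,v)\le m^{1/\alpha}N^{-3\eta}p_1(u)p_2(v)$ have total probability at most $12CN^{-\eta}$. With probability $1-o(1)$, the pair $(x,y)$ avoids these exceptional sets for all $O(\log N)$ values of $m$, and also $p_1(x)\ge N^{-2}$. Take $m$ to be the largest power of two not exceeding $\min\{1/p_1(x),1/p_2(y)\}$. Then $\Lambda^{I(x;y\mid Z)}>m^{1/\alpha}N^{-3\eta}$, and the lemma follows because $\eta$ is arbitrary.
\end{proof}

With the notation of \eqref{eq:star}, call the triple $(y,P,Q)$ \emph{rich} if $h(y\mid P,Q)\ge\alpha-3$. A site is rich if its image and those of its four neighbours form a rich triple. Let $\varrho$ be the probability that a given site is rich under $\Phi$. Passing to a subsequence, we may assume that either $\varrho\to0$ or $\varrho$ is bounded away from zero.

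\subsection{Few rich sites}

\begin{proposition}\label{prop:few}
If $\varrho\to0$, then some $G$ in the sequence contains $H$.
\end{proposition}

\begin{proof}
Put $\eta=(\alpha-3)/6$. Let $\Psi$ be the restriction of $\Phi$ to $B$. Call a site $(i,z)\in B$ with $0<i<M$ \emph{frozen} if $h(\Psi(i,z)\mid\Psi_{-i})<\eta$. By the Markov property, the conditional distribution here depends only on the rows $i-1$ and $i+1$. Let $A$ be the event that no site is frozen.

Each row is a random walk, so it is injective with probability $1-o(1)$. If $\Pr(A)\not\to0$, then (I4) and Lemma~\ref{lem:embed} give a copy of $H$. We assume that $\Pr(A)\to0$ and derive a contradiction.

Colour a $t$-tuple of columns by its first frozen site in a fixed ordering of $B$, using one extra colour when there is none. Fix a large integer $R$. By Lemmas~\ref{lem:runs} and~\ref{lem:columns}, there is a site $(i,z)$ such that, with probability bounded away from zero, the site $(i,z+2j)$ is frozen in the window $B+(0,2j)$ for every $0\le j\le R$.

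Put $L=2R+t$, and consider the strip formed by the rows $i-1,i,i+1$ and the columns $0,\dots,L-1$. We impose two more conditions, each of probability $1-o(1)$. First, none of the $R$ sites $(i,z+2j+1)$ with $0\le j<R$ is rich. Second, all codegrees in the product \eqref{eq:grid} for this strip are at least $\Lambda^{\alpha-2-\eta}$; here we use \eqref{eq:codeg}. The resulting event $A'$ still has probability bounded away from zero.

We count the maps of the strip in $A'$. There are at most $(ND^{L-1})^2$ choices for the two outer rows. By (I4), there are then at most $\Lambda^\eta$ choices for each of the $R+1$ frozen sites. The $R$ sites between them now have all four neighbours chosen, so each has at most $\Lambda^{\alpha-3}$ choices. The other $t-1$ sites have at most $N$ choices each. By \eqref{eq:grid}, each such map has probability at most $N^{-1}D^{-L-1}\Lambda^{-2(L-1)(\alpha-2-\eta)}$. Therefore
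\[
\Pr(A')\le N^tD^{L-3}\Lambda^{-2(L-1)(\alpha-2-\eta)+\eta(R+1)+(\alpha-3)R}
=\Lambda^{-(\alpha-3-5\eta)R+K+o(1)},
\]
where $K$ depends only on $\alpha$ and $t$. Since $\alpha-3-5\eta=\eta>0$, this tends to zero when $R>K/\eta$, a contradiction.
\end{proof}

\subsection{Many rich sites}

Keep the notation of \eqref{eq:star} and write $P=(x,x')$. Let $q(\,\cdot\mid P,Q)$ be the conditional distribution of $y$ given $(P,Q)$, and let $y_0$ be a second, conditionally independent sample from it. Equivalently, $y_0$ is a uniform vertex, $P$ and $Q$ are independent samples from $\pi_{y_0}$, and $y$ is sampled from $q(\,\cdot\mid P,Q)$. This distribution, and the notion of richness, are unchanged if we swap $P$ with $Q$ or swap the entries of either pair.

We first show that, given $y_0$, the rest of a rich configuration reveals little about $x$.

\begin{lemma}\label{lem:cost}
We have $I(x;x',Q,y\mid y_0)+h(y\mid P,Q)\lesssim\alpha-3+3/\alpha$.
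\end{lemma}

\begin{proof}
We begin with the pair $P$ alone. Let $\bar y$ be the auxiliary vertex in the description of $\pi_y$. Then $(y,x',\bar y)$ is a random walk, so $y$ and $\bar y$ are independent uniform neighbours of $x'$. By \eqref{eq:codeg}, $h(x\mid x',y,\bar y)\gtrsim\alpha-2$. Put $m=h(x\mid x')$ and $\mu=\min\{m,\alpha-1\}$. Lemma~\ref{lem:dense} and (I2) give
\[
I(x;y\mid x')\gtrsim\mu/\alpha,\qquad I(x;\bar y\mid x',y)\gtrsim I(x;\bar y\mid x')\gtrsim\mu/\alpha.
\]
Consequently
\[
m=I(x;y\mid x')+I(x;\bar y\mid x',y)+h(x\mid x',y,\bar y)\gtrsim\alpha-2+2\mu/\alpha.
\]
On the event $m\le\alpha-1$ this would give $m\gtrsim\alpha$. So $\mu=\alpha-1$ with probability $1-o(1)$. It follows that $h(x\mid x',y)\gtrsim\alpha-1-1/\alpha$, and hence
\begin{equation}\label{eq:pair}
I(x;x'\mid y)\lesssim\frac1\alpha,\qquad h(y\mid P)=h(y\mid x')-I(x;y\mid x')\lesssim\frac{(\alpha-1)^2}{\alpha}.
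\end{equation}
The same bounds hold with $y_0$ in place of $y$, or with $Q$ in place of $P$.

Next, put $b=h(y\mid y_0)$ and $\nu=\min\{b,\alpha-1\}/\alpha$. Let $u$ be an entry of $Q$. Given $y_0$, both $u$ and $x'$ are uniform on $N_G(y_0)$, and both are adjacent to $y$. Also $x'$ and $Q$ are independent given $y_0$. Lemma~\ref{lem:dense} and (I2) give
\[
I(u;y\mid y_0)\gtrsim\nu,\qquad I(x';y\mid y_0,Q)\gtrsim\nu.
\]
By (I1) and \eqref{eq:pair}, $h(y\mid y_0,Q)\lesssim\min\{(\alpha-1)^2/\alpha,\ b-\nu\}$. Therefore
\[
h(y\mid y_0,Q,x')\lesssim\min\Big\{\frac{(\alpha-1)^2}{\alpha}-\nu,\ b-2\nu\Big\}\le\frac{(\alpha-1)(\alpha-2)}{\alpha}=\alpha-3+\frac2\alpha,
\]
where we use the first term of the minimum if $b\ge\alpha-1$ and the second otherwise.

Finally, $I(x;Q\mid y_0,x')=0$ and $h(y\mid y_0,P,Q)=h(y\mid P,Q)$. The chain rule gives
\[
I(x;x',Q,y\mid y_0)=I(x;x'\mid y_0)+h(y\mid y_0,Q,x')-h(y\mid P,Q),
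\]
and the lemma follows.
\end{proof}

We shall also use the Blakley--Roy inequality~\cite{BR} in the following form. If $\xi_0,\dots,\xi_m$ are independent and identically distributed on a finite set, and $W\ge0$ is symmetric, then
\begin{equation}\label{eq:BR}
\E\prod_{j=1}^mW(\xi_{j-1},\xi_j)\ge\big(\E W(\xi_0,\xi_1)\big)^m.
\end{equation}

\begin{proposition}\label{prop:many}
If $\varrho$ is bounded away from zero, then some $G$ in the sequence contains $H$.
\end{proposition}

\begin{proof}
Call $(i,z)$ even or odd according to the parity of $i+z$. In the coordinates $((i+z)/2,(i-z)/2)$, the even sites form a square lattice, and the odd sites are the centres of its faces. Fix an $m\times m$ array of these faces, with $m$ depending only on $M$ and $t$, that contains every site within distance two of $B$. Define a random homomorphism $\Psi$ on this array as follows.

Choose a uniform vertex $y_0$. Independently on each line $i+z=s$ with $s$ even, run the stationary reversible Markov chain on $N_G(y_0)$ whose consecutive pairs have distribution $\pi_{y_0}$. An odd site $(i,z)$ now has neighbouring pairs
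\[
P=(\Psi(i-1,z),\Psi(i,z-1)),\qquad Q=(\Psi(i+1,z),\Psi(i,z+1)),
\]
which are consecutive pairs on two different lines. Sample its image from $q(\,\cdot\mid P,Q)$, independently for different odd sites. At each odd site, $(y_0,P,Q,\Psi(i,z))$ has the distribution studied in Lemma~\ref{lem:cost}. Let $A$ be the event that all $m^2$ odd sites are rich.

We first show that $\Pr(A)\ge\varrho^{m^2}$. Let $g(P,Q)$ be the probability that a sample from $q(\,\cdot\mid P,Q)$ forms a rich triple with $P$ and $Q$. Given the even sites, the probability of $A$ is the product of $g$ over all faces. Condition on $y_0$, and put $\varrho(y_0)=\E[g(P,Q)\mid y_0]$. Apply \eqref{eq:BR} on $N_G(y_0)^2$, with the uniform distribution and the symmetric function
\[
W\big((u,v),(u',v')\big)=D^4\pi_{y_0}(u,u')\,\pi_{y_0}(v,v')\,g\big((u,u'),(v,v')\big).
\]
This shows that the product of $g$ over the faces between two consecutive lines has expectation at least $\varrho(y_0)^m$. That product is a symmetric function of the two lines, and the lines are independent and identically distributed. A second application of \eqref{eq:BR} gives $\Pr(A\mid y_0)\ge\varrho(y_0)^{m^2}$, and Jensen's inequality yields the claim.

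It remains to verify the two conditions of Lemma~\ref{lem:embed} with $\varepsilon=o(1)$. Given all other sites, an odd site has distribution $q(\,\cdot\mid P,Q)$. By (I4), the probability that $A$ holds and its image equals a given function of the other sites is at most $\Lambda^{-(\alpha-3)}$. Two even sites in the same row lie on different lines, so their images coincide with probability $1/D$. This proves (i), and it proves (ii) for odd sites.

Now let $(i,z)\in B$ be even, and put $x=\Psi(i,z)$. Let $S^+$ consist of the images of the odd site $(i+1,z)$ and of its three other neighbours. Define $S^-$ in the same way from $(i-1,z)$. Given $(y_0,x)$, the tuples $S^+$ and $S^-$ are independent. Each of $(y_0,x,S^\pm)$ is distributed as $(y_0,x,(x',Q,y))$ in Lemma~\ref{lem:cost}. So on $A$ we have $I(x;S^\pm\mid y_0)\lesssim3/\alpha$. By (I3), on $A$,
\begin{align*}
h(x\mid y_0,S^+,S^-)&\gtrsim h(x\mid y_0)-I(x;S^+\mid y_0)-I(x;S^-\mid y_0)\\
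&\gtrsim\alpha-1-\frac6\alpha=\frac{(\alpha-3)(\alpha+2)}\alpha>0.
\end{align*}

Finally, condition on $y_0$, on all other even sites, and on all odd sites outside row $i$. This determines $\Psi_{-i}$. After the odd sites in row $i$ are summed out, only four factors of the joint distribution involve $x$: its two transitions along its line, and the factors $q$ at $(i\pm1,z)$. Thus the conditional distribution of $x$ depends only on $(y_0,S^+,S^-)$. The last display and (I4) now give (ii) for even sites.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One of Propositions~\ref{prop:few} and~\ref{prop:many} applies. Either contradicts the fact that every $G$ in the sequence is $H$-free.
\end{proof}

\section{Products of a tree and a path}\label{sec:const}

Gao, Janzer, Liu and Xu~\cite{GJLX} embed grids using a family of paths in which every inner vertex has many replacements. We construct such a family as the support of a solution to a linear system, with a degree requirement that does not grow with the length of the paths. We also arrange that each earlier path blocks only a few replacements.

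\subsection{A family of paths closed under flips}

The dimension count below is that of the Golod--Shafarevich inequality~\cite{GS}. It is also close in spirit to the quantum local lemma~\cite{AKeS}.

\begin{lemma}\label{lem:family}
Fix positive integers $s$ and $L$, and let $\delta$ be a sufficiently large integer. Let $G$ be an $N$-vertex graph with minimum degree at least $\delta$, where $\delta^2\ge8sN$. Then there are a collection of vertex sets, called blocks, and a nonempty family $\cF$ of paths $v_0\dots v_L$ in $G$ with the following properties.
\begin{enumerate}
\item[(i)] Every member of $\cF$ has at most four vertices in each block.
\item[(ii)] For every member of $\cF$ and every $0<j<L$, some block contains more than $s$ vertices $x$ such that replacing $v_j$ by $x$ gives a member of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the vertices with $1,\dots,N$. Choose $\delta$ neighbours of each vertex as its out-neighbours; all walks in this proof are directed. For each pair $(u,w)$, split $\{x:u\to x\to w\}$ into as few blocks of size at most $8s$ as possible. For fixed $u$, the number of blocks over all $w$ is at most $\delta^2/(8s)+N\le\delta^2/(4s)$.

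Let $W_\ell$ be the space of real functions $f$ on walks of length $\ell$ that satisfy
\begin{equation}\label{eq:linear}
\sum_{x\in X}x^e f(v_0,\dots,v_{j-1},x,v_{j+1},\dots,v_\ell)=0
\end{equation}
for every $0<j<\ell$, every choice of the other entries, every block $X$ of $(v_{j-1},v_{j+1})$, and every $0\le e<s$. No equation involves two different final vertices. Hence $W_\ell=\bigoplus_vW_\ell(v)$, where $W_\ell(v)$ consists of the solutions supported on walks ending at $v$. Put $a_\ell=\dim W_\ell$, so that $a_0=N$ and $a_1=\delta N$.

Let $\ell\ge2$. A function satisfying the equations with $j\le\ell-2$ amounts to one element of $W_{\ell-1}(x)$ for each arc $x\to w$. These functions form a space of dimension $\delta a_{\ell-1}$. For such a function, take $j=\ell-1$ and fix $v_{\ell-2}=u$, $v_\ell$, $X$ and $e$. As a function of $(v_0,\dots,v_{\ell-2})$, the left side of \eqref{eq:linear} lies in $W_{\ell-2}(u)$. Its vanishing therefore imposes at most $\dim W_{\ell-2}(u)$ conditions. Summing over all choices gives
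\[
a_\ell\ge\delta a_{\ell-1}-\frac{\delta^2}4a_{\ell-2}.
\]
By induction $a_\ell\ge(\delta/2)a_{\ell-1}$, so $a_L\ge N(\delta/2)^L$.

Call a walk of length $L$ \emph{bad} if it repeats a vertex or has five vertices in one block. There are $O_L(N\delta^{L-1})$ walks of the first kind. There are at most $N\delta^2$ blocks, and each accounts for $O_{s,L}(N\delta^{L-5})$ walks of the second kind. Since $N\le\delta^2$, the number of bad walks is $O_{s,L}(N\delta^{L-1})$, which is less than $a_L$ for large $\delta$.

So some nonzero $f\in W_L$ vanishes on all bad walks. Let $\cF$ be its support. Then (i) holds. By the Vandermonde determinant, a nonzero solution of the $s$ equations \eqref{eq:linear} on one block has more than $s$ nonzero entries, which gives (ii).
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
An $n$-vertex graph with at least $6k^{1/2}n^{3/2}$ edges has a subgraph of minimum degree at least $\delta=\lceil6\sqrt{kn}\,\rceil$. Apply Lemma~\ref{lem:family} to this subgraph, with $s=4k$ and $L=k+t$.

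Root $T$ and proceed as in Lemma~\ref{lem:embed}, with single vertices in place of rows. For a vertex $\tau$ of depth $p$, start from the member of $\cF$ assigned to its parent, or from any member if $\tau$ is the root. Use (ii) to replace the entries in positions $p+t,\dots,p+1$, in this order. Assign the resulting member to $\tau$, and map $(\tau,j)$ to its entry in position $p+j$. As before, this defines a homomorphism from $T\Box P_t$.

The images of each earlier vertex of $T$ lie on one member of $\cF$. By (i), they occupy at most $4(k-1)<s$ vertices of any block in total, so each replacement can avoid them. The $t$ images belonging to $\tau$ lie on one path and are distinct. This proves the upper bound.

For the lower bound we use the construction of~\cite{BJST}. Take a $C_4$-free graph $G_0$ with $m=\lfloor n/(k-1)\rfloor$ vertices and $(\frac12-o(1))m^{3/2}$ edges~\cite{ERS}, and blow up each vertex into $k-1$ copies. The result has $(\frac12-o(1))(k-1)^{1/2}n^{3/2}$ edges. It is shown in~\cite{BJST} that it contains no $P_k\Box P_k$, which settles the case when $T$ is a path.

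Now let $T$ be arbitrary and $t>k(2k)^k$. A copy of $T\Box P_t$ in the blow-up gives a homomorphism to $G_0$ whose fibres have size at most $k-1$. Filling in the unit squares of $T\Box P_t$ gives a simply connected complex, and each square is mapped to a backtracking walk. So the homomorphism lifts to the universal cover of $G_0$, which is a tree. The fibres of the lift also have size at most $k-1$.

Let $R_\tau$ be the image of $\{\tau\}\times P_t$ under the lift. It is a subtree with maximum degree at most $2k$ and more than $(2k)^k$ vertices. Suppose that $R_\tau$ and $R_\sigma$ are disjoint. Every vertex of $R_\tau$ is within distance $k-1$ of $R_\sigma$, and hence within distance $k-1$ of the vertex of $R_\tau$ nearest to $R_\sigma$. This forces $|V(R_\tau)|\le(2k)^k$, which is false. Thus the subtrees $R_\tau$ intersect pairwise, and by the Helly property they have a common vertex. Its fibre has size at least $k$, a contradiction.
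\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} N. Alon and O. N. Feldheim. A note on general sliding window processes. arXiv:1402.1975.
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov. Tur\'an numbers of bipartite graphs and related Ramsey-type questions. \emph{Combin. Probab. Comput.} 12 (2003), 477--494.
\bibitem{AKeS} A. Ambainis, J. Kempe and O. Sattath. A quantum Lov\'asz local lemma. \emph{J. ACM} 59 (2012).
\bibitem{BR} G. R. Blakley and P. Roy. A H\"older type inequality for symmetric matrices with nonnegative entries. \emph{Proc. Amer. Math. Soc.} 16 (1965), 1244--1245.
\bibitem{BJST} D. Brada\v{c}, O. Janzer, B. Sudakov and I. Tomon. The Tur\'an number of the grid. \emph{Bull. London Math. Soc.} 55 (2023), 194--204.
\bibitem{CJMM} D. Chakraborti, O. Janzer, A. Methuku and R. Montgomery. Regular subgraphs at every density. arXiv:2411.11785.
\bibitem{Erdos} P. Erd\H{o}s. Some recent results on extremal problems in graph theory. In \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967.
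\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.
\bibitem{Furedi} Z. F\"uredi. On a Tur\'an type problem of Erd\H{o}s. \emph{Combinatorica} 11 (1991), 75--79.
\bibitem{GJLX} J. Gao, O. Janzer, H. Liu and Z. Xu. Extremal number of graphs from geometric shapes. arXiv:2303.13380.
\bibitem{GS} E. S. Golod and I. R. Shafarevich. On the class field tower. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 261--272.
\bibitem{GJN} A. Grzesik, O. Janzer and Z. L. Nagy. The Tur\'an number of blow-ups of trees. arXiv:1904.07219.
\bibitem{JL} T. Jiang and S. Longbrake. Tree-degenerate graphs and nested dependent random choice. arXiv:2201.10699.
\bibitem{KLL} J. H. Kim, C. Lee and J. Lee. Two approaches to Sidorenko's conjecture. arXiv:1310.4383.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of K. Zarankiewicz. \emph{Colloq. Math.} 3 (1954), 50--57.
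\bibitem{Linial} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.} 21 (1992), 193--201.
\bibitem{SY} Q. Sun and L.-T. Yuan. On the Tur\'an number of the Cartesian product of two stars. arXiv:2610.39486.
\bibitem{WY} L. Wang and C. Yang. The Tur\'an number of the Cartesian product of trees via star-flip. arXiv:2607.28295.
\end{thebibliography}
\end{document}
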